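# Split and composite closed braids in arbitrary open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Kawamuro extended the split and composite braid theorems of Birman and Menasco to open books under two hypotheses: the b-arcs of the sphere separate their pages, and the fractional Dehn twist coefficients exceed 1 in absolute value. We remove the second hypothesis by extending the exchange move from braids to open books. We then show that the first hypothesis cannot be removed, however large the twist coefficients are, and even if every move preserving the number of strands is allowed. This disproves a conjecture of Doig and Gehringer.

## 1. Introduction

Let $M$ be a closed, connected, oriented 3-manifold with an open book $(S,\phi)$. Write $B$ for the binding, $\theta:M\setminus B\to\mathbb R/\mathbb Z$ for the fibration and $S_t$ for the pages. Write $c(\phi,C)$ for the fractional Dehn twist coefficient at a component $C$ of $B$. Let $L$ be a closed braid, possibly empty. A sphere $F\subset M$ is

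- *splitting* if it misses $L$ and separates components of $L$;
- *decomposing* if it separates $M$, meets $L$ in two points, and neither resulting summand of $L$ is an unknot (a knot bounding a disc);
- *reducing* if $L=\emptyset$ and $F$ bounds no ball.

All spheres are generic. This means that they are transverse to $L$, are unions of meridian discs near $B$, and have only saddle and centre tangencies with the pages. It also means that the tangencies and the points of $F\cap L$ lie in distinct pages.

The points of $F\cap B$ are the *vertices* of $F$. The components of the sets $F\cap S_t$ are its *leaves*. A regular leaf is an arc (*b-arc*) or a circle (*c-circle*). We call $F$ *standard* if it has two vertices and no tangencies. A *split* (*composite*) *closed braid* is one with a standard splitting (decomposing) sphere. We consider the condition

> **(Sep)** Every b-arc of $F$ separates its page.

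### Previous results

Birman and Menasco [BM] proved that, in the disc open book of $S^3$, exchange moves turn any closed braid representing a split or composite link into a split or composite closed braid. Dynnikov [D] gave another proof. Doig and Gehringer [DG] extended the theorem to "booklinks" in the disc open book, and conjectured the split case for all open books.

For general open books, the strongest result I know is the following.

**Theorem** (Ito–Kawamuro [IK3, Theorem 7.3]). *Let $F$ be a splitting or decomposing sphere for $L$. Assume:*

1. *the foliation of $F$ is essential and satisfies (Sep);*
2. *$|c(\phi,C)|>1$ for every component $C$ of $B$ meeting $F$.*

*Then exchange moves turn $L$ into a split or composite closed braid.*

### New results

In §2 we define an *exchange move of an open book with a closed braid*. It preserves the pair $(M,L)$, the diffeomorphism type of the page and the number of strands. A special case, which we call *ordinary*, leaves the open book unchanged and is the exchange move of [BM, IK3].

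An arc is *essential* if it is not boundary-parallel in $S$. Call $\phi$ *exchangeable at $C$* if there are essential separating arcs $a,b$ with the following properties. They start at the same point $v\in C$ and end at different points, and each of $a$ and $\phi(a)$ is isotopic rel endpoints to an arc meeting $b$ only at $v$.

**Theorem A.** *Let $(S,\phi)$ be any open book. Let $F$ be a splitting, decomposing or reducing sphere with $2k$ vertices that satisfies (Sep).*

1. *After braid isotopies and at most $k-1$ exchange moves, there is a standard sphere of the same kind. If $F$ has no c-circles, then $F$ itself becomes standard.*
2. *If $\phi$ is not exchangeable at any component of $B$ meeting $F$, then all these moves are ordinary.*

Cut along the standard sphere and cap off each side with half of the disc open book. This exhibits the final open book as a boundary connected sum $(S_1,\phi_1)\natural(S_2,\phi_2)$ with $S_1\natural S_2\cong S$. If $L$ has $n$ strands, its two parts become closed braids in the summands, with $n$ strands in total in the split case and $n+1$ in the composite case. For $L=\emptyset$, Theorem A is an analogue of Haken's lemma for open books.

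If $|c(\phi,C)|>1$, then $\phi$ is not exchangeable at $C$, so Theorem A contains the Ito–Kawamuro theorem. Part 2 also gives their exact conclusion for many monodromies with $|c|\le 1$ (Proposition 6). In part 1, a change of monodromy is sometimes unavoidable (Example 7).

The second result shows that (Sep) cannot be dropped. For an oriented link $K\subset S^3$, let $b(K)$ be its classical braid index. Let $b_\phi(K)$ be the least number of strands of a closed braid in $(S,\phi)$ that represents $K$ placed in a ball of $M$.

**Theorem B.** *Let $\phi$ be any nontrivial mapping class.*

1. *The difference $b(K)-b_\phi(K)$ is unbounded above.*
2. *Suppose that $\phi$ fixes no essential separating arc up to isotopy, as is the case when $c(\phi,C)\ne0$ for all $C$. Then for each $s\geq 1$ there is a split link $K$ such that every split closed braid representing it has at least $b_\phi(K)+s$ strands. There is also a non-split composite link $K$ such that every composite closed braid representing it has more than $b_\phi(K)$ strands.*

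**Corollary C.** *The Doig–Gehringer conjecture is false, already for closed braids in the trefoil open book of $S^3$.*

The proof of Theorem A follows the scheme of [BM, BF, IK3]: an Euler characteristic count, a change of foliation, and an exchange. Sliding the points of $F\cap L$ is an idea from the erratum to [BM]. The cut-and-paste in §2 is in the spirit of [LV]. The new ingredients are the general exchange move and a way to remove circles that uses nothing about $\phi$.

Theorem B uses the transverse overtwisted discs of [IK1]. Ito [I] showed earlier that another classical statement, the Jones–Kawamuro conjecture, does not extend naively to open books.

## 2. Exchange moves of open books

Fix distinct points $v,w_0,w_1$ on a component $C$ of $B$, and times $\tau_1<\tau_2<\tau_1+1$. An *exchange disc* is an embedded disc $D\subset M\setminus L$ that is the union of

- separating arcs from $v$ to $w_0$ in the pages $S_t$, for $\tau_2-1<t<\tau_1$;
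- separating arcs from $v$ to $w_1$ in the pages $S_t$, for $\tau_1<t<\tau_2$;
- a tripod with ends $v,w_0,w_1$ in each page $S_{\tau_i}$, which is the union of the two limiting arcs.

Each tripod cuts its page into three parts $P,Q,R$. They meet $C$ between $v$ and $w_0$, between $w_0$ and $w_1$, and between $w_1$ and $v$, respectively.

Let $Z$ be a thin regular neighbourhood of $D$. It is a ball disjoint from $L$. Label the points of $\partial Z\cap B$ by $1,\dots,6$ in order along $C$, so that $Z\cap B$ consists of the intervals
$$[6,1]\ni v,\qquad [2,3]\ni w_0,\qquad [4,5]\ni w_1 .$$
For small $\varepsilon$ put $J_0=(\tau_2-1+\varepsilon,\tau_1-\varepsilon)$ and $J_1=(\tau_1+\varepsilon,\tau_2-\varepsilon)$. We take $Z$ to meet the pages as in the table below. There $ij$ denotes a leaf of $\partial Z$ from $i$ to $j$, and a polygon is named by its sides off the binding.

Now place six labelled points on the binding of the disc open book of $S^3$, in the cyclic order $1,2,5,6,3,4$. Take an exchange disc there with the same times and with
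$$v'\in[2,5],\qquad w_0'\in[4,1],\qquad w_1'\in[6,3].$$
Let $Z'$ be its regular neighbourhood, meeting the binding in these three intervals.

| time | boundary leaves | page of $Z$ | page of $Z'$ |
|---|---|---|---|
| $J_0$ | $12,36,45$ | rectangle $(12,36)$, half-disc $(45)$ | rectangle $(12,45)$, half-disc $(36)$ |
| within $\varepsilon$ of $\tau_i$ | $12,34,56$ | hexagon | hexagon |
| $J_1$ | $14,23,56$ | rectangle $(14,56)$, half-disc $(23)$ | rectangle $(23,56)$, half-disc $(14)$ |

The spheres $\partial Z$ and $\partial Z'$ have the same vertices and leaves. They also have the same four saddles: in both balls a band is added at time $\tau_i-\varepsilon$ and a band is cut at time $\tau_i+\varepsilon$. We may therefore remove $Z$ and glue in $Z'$ page by page, matching the labels.

Since $Z$ and $Z'$ are balls, the identity outside $Z$ extends to a diffeomorphism from the new manifold to $M$. So we obtain a new open book on $M$ that agrees with the old one outside $Z$. We call this an **exchange move**.

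The link $L$ is untouched, and is a closed braid with the same number of strands. The new page at time $\tau_1$ consists of $P,R,Q$ attached to a hexagon. It is thus diffeomorphic to $P\natural Q\natural R\cong S$.

Call the move **ordinary** if $P$ or $R$ is a disc.

**Lemma 1.** *After an ordinary move, the new open book is identified with the old one by a diffeomorphism supported in a ball. Under this identification, $L$ changes by an exchange move in the sense of [IK3].*

*Proof.* By symmetry, assume that $P$ is a disc. For $t\notin J_1$, let $P_t$ be the disc cut off by the leaf $12$. Continue these discs through $J_1$, as discs outside the interior of $Z$ that contain the binding interval $[1,2]$ and abut the leaves $14$ and $23$. Put $X=\bigcup_t P_t$.

By the table, $Z\cup X$ and $Z'\cup X$ have the same description. Each meets the binding in two intervals $[6,3]$ and $[4,5]$. Its page consists of two half-discs $(36)$ and $(45)$ during $J_0$, and of a rectangle $(34,56)$ at the other regular times. Hence they are balls, and there is a page-preserving diffeomorphism between them that is the identity on the boundary.

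In the first ball, $X$ is attached to the binding inside $[6,3]$. In the second, it is attached inside $[4,5]$. So the strands in $X$ are carried along the arcs from $v$ to $w_1$, and are placed on the far side of $w_1$. This is the move defined in Step 1 of the proof of [IK3, Theorem 5.1]. ∎

## 3. Removing circles

A properly embedded arc or a simple closed curve separates $S$ if and only if it vanishes in $H_1(S,\partial S;\mathbb Z/2)$. A saddle does not change the total class of the leaves involved in it.

**Lemma 2.** *Let $F$ be a sphere satisfying (Sep) and meeting $L$ in zero or two points. Then $F$ separates $M$, and every c-circle $c$ bounds a disc $Y$ in its page. If $c$ misses $L$, then $Y$ meets $L$ once when $c$ separates the two points of $F\cap L$, and $Y$ misses $L$ otherwise.*

*Proof.* Cut $F$ along one circle from each maximal annulus of c-circles. Each piece is a disc containing a centre, a pair of pants containing a saddle, or a piece containing vertices.

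Let $c$ be a cutting circle, and let $F_1\subset F$ be a disc that it bounds. We show that $c$ bounds a disc in its page by induction on the number of pieces in $F_1$. Let $E\subset F_1$ be the piece adjacent to $c$. By induction, the other boundary circles of $E$ bound discs in their pages. If $E$ has no vertices, it follows that $c$ is null-homotopic in its page, and we are done.

Suppose that $E$ has vertices. A separating arc has both ends on one boundary component. Since $E$ is connected, all its vertices lie on one component $C$ of $B$.

At a regular time $t$, the b-arcs *belonging to $E$* cut $S_t$ into regions whose dual graph is a tree. Shade alternate regions, so that one fixed segment of $C$ is always shaded. Let $h(t)$ be the sum of the first Betti numbers of the shaded regions.

At a saddle between two arcs of $E$, two regions of the same shade are replaced by their boundary connected sum. These regions are distinct because the arcs separate. The same observation with time reversed shows that the region between them splits into two boundary summands. So $h$ does not change.

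Every other saddle of $E$ turns an arc $b$ into an arc $b'$ and a circle $c'$, or does the reverse. There is exactly one such saddle for each boundary circle of $E$. Since $[c']=[b]+[b']=0$, the circle $c'$ separates the page. Let $Y'$ be its side not containing $C$. Then $Y'$ contains no arc of $E$, and the saddle transfers $Y'$, as a boundary summand, from one region to an adjacent one. So $h$ changes by $\pm b_1(Y')$.

This change is zero for each boundary circle other than $c$. As $h$ is periodic, it is also zero for $c$. Hence $c$ bounds a disc $Y$.

All regular leaves therefore separate their pages. The group $H_1(M)$ is generated by curves in a regular page, which we may choose disjoint from $Y$. Consequently the cycles $F$ and $F_1\cup Y$ have zero intersection number with every closed curve. Thus $F$ separates $M$, and the two points of $F\cap L$, if present, have opposite signs. All points of $L\cap Y$ have the same sign, so $\#(L\cap Y)=|L\cdot F_1|$. This gives the last assertion. ∎

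**Lemma 3.** *Let $F$ be a splitting, decomposing or reducing sphere satisfying (Sep). Then there is a sphere $F'$ satisfying (Sep), without c-circles and with $F'\cap B\subset F\cap B$, which is of the same kind as $F$ or is splitting.*

*Proof.* Choose regular pages missing $F\cap L$ that cut $M$ into slabs, each containing at most one tangency. If one of these pages contains a c-circle, surger $F$ along the disc $Y$ bounded by an innermost one. Push the two caps off the page so that each has one centre.

The two resulting spheres satisfy (Sep). By Lemma 2, each meets $L$ in zero or two points, and each separates $M$. We claim that one of them is of the same kind as $F$ or is splitting. This is immediate when $F$ is splitting or reducing. Suppose that $F$ is decomposing.

- Suppose that $Y$ misses $L$. Then one of the two spheres misses $L$. If that sphere is not splitting, the other sphere has the same summands as $F$, up to connected sum of their ambient manifolds with a closed manifold away from the link. So it is decomposing.
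- Suppose that $Y$ meets $L$ once. Write $L=L_1\#L_2$, with $Y$ on the side of $L_1$. The two spheres cut off summands $L_1'$ and $L_1''$, where $L_1=L_1'\#L_1''$. A connected sum is an unknot exactly when both summands are, so one of these spheres is decomposing.

Keep such a sphere and repeat, until the chosen pages contain no circles. The resulting sphere does not lie in the interior of one slab. Indeed, a slab with its strands is a product, so a sphere in it meeting $L$ in zero or two points bounds a ball that misses $L$ or meets it in an unknotted arc.

Each slab still contains at most one saddle. So every remaining family of circles begins at a saddle where it splits off an arc, and ends at a centre, or the reverse. In product coordinates in which $L$ is vertical, this sheet is isotopic to two vertical walls joined by a horizontal disc. Tilting the disc cancels the saddle and the centre. This isotopy preserves $L$ setwise, and the new b-arcs are isotopic in $S$ to old ones. ∎

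## 4. Proof of Theorem A

In the next two lemmas, $F$ satisfies (Sep), has no c-circles, and meets $L$ in zero or two points. Colour its sides black and white.

An *event* is a saddle of $F$ or a point of $F\cap L$. Near the time of an event, use product coordinates in which $L$ is vertical. The event enlarges either the black or the white part of the page by a neighbourhood of an arc $\gamma$. We call the event black or white accordingly.

For a saddle, $\gamma$ joins two b-arcs. They are distinct, since otherwise a circle would appear. For a point of $F\cap L$, the arc $\gamma$ joins a b-arc to a point of $L$. The event *involves* the endpoints of these b-arcs: four vertices in the first case, and two in the second. The *valence* of a vertex is the number of events involving it.

**Lemma 4.** *Suppose that two events are consecutive among those involving $v$, that they have the same colour, and that at least one is a saddle. Then an isotopy of $F\cup L$, moving $L$ through closed braids, lowers the valence of $v$ by one. Afterwards $F$ has the same vertices, has no c-circles, and satisfies (Sep).*

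*Proof.* The argument is symmetric under reversing time and under exchanging the colours. So assume that both events are black and that the first is a saddle. Let their times be $\tau_1<\tau_2<\tau_1+1$, and let $b$ be the arc at $v$ between these times. Take $\varepsilon>0$ small.

*Step 1: remove all events between the two.* Push $b$ slightly to its black side. The second event occurs on the white side of $b$. So this copy extends to a family of separating arcs $\beta_t$ disjoint from $F\cup L$, for
$$t\in J=[\tau_1+\varepsilon,\tau_2+2\varepsilon].$$
The parts that they cut off, on the side away from $b$, form a product $U\times J$.

Choose an increasing diffeomorphism $f$ of $J$, equal to the identity near the ends, that sends the times of all events in $U\times J$ beyond $\tau_2+\varepsilon$. Apply the map $(x,t)\mapsto(x,f(t))$, tapered to the identity in a thin collar of $\partial U$. In that collar $L$ is absent and $F$ may be taken vertical. Hence $L$ stays braided, and the leaves of $F$ change only in their times.

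Similarly, a copy of $b$ pushed to the white side persists on $[\tau_1-2\varepsilon,\tau_2-\varepsilon]$. Use it to move the events on that side to times before $\tau_1-\varepsilon$. Our two events are now the only ones in $[\tau_1-\varepsilon,\tau_2+\varepsilon]$.

*Step 2: interchange them.* The first event attaches a band along an arc $\gamma_1$, which joins the b-arc at $v$ to a b-arc $a$. It produces $b$ and another arc $a'$, which lies on the black side of $b$.

The arc $\gamma_2$ of the second event leaves $b$ on the white side. Since $b$ separates, $\gamma_2$ does not end on $a'$. So it ends at a point of $L$, or on a b-arc $a_2$ that is untouched by the first event.

Slide the initial point of $\gamma_2$ along $b$ onto the part of $b$ that came from $a$. Now $\gamma_2$ is disjoint from the first band, so an isotopy preserving $L$ lets us perform the second event first. It then does not involve $v$, and it creates no circle.

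It remains to check that the new intermediate arcs separate. If $\gamma_2$ ends on $L$, the new arc is isotopic to $a$ in $S$. Otherwise there are two new arcs, with total class $[a]+[a_2]=0$. One of them misses $\gamma_1$. It is therefore also present after both events, so it separates. Hence the other separates too. ∎

**Lemma 5.** *Suppose that $v$ has valence two and that both its events are saddles. Then, after one exchange move, $F$ has two fewer vertices, has no c-circles, and satisfies (Sep).*

*Proof.* The arcs at $v$, together with three of the four separatrices of each saddle, form an exchange disc $D\subset F$. It misses $L$ because no other event involves $v$.

Choose $Z$ as in §2, so that $F\cap Z$ is a disc neighbourhood of $D$ in $F$, and no other event occurs within $\varepsilon$ of $\tau_1$ or $\tau_2$. This disc contains three vertices and two saddles. Its boundary $\ell$ meets each page in one point $\ell(t)$:

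- during $J_0$, it lies on the leaf $45$, where the b-arc from $w_1$ leaves $Z$;
- near $\tau_i$, it lies on $34$, where the fourth separatrix leaves $Z$;
- during $J_1$, it lies on $23$, where the b-arc from $w_0$ leaves $Z$.

Perform the exchange move. By the table, $\ell(t)$ always lies on the polygon of $Z'$ that contains $v'\in[2,5]$. Join $v'$ to $\ell(t)$ by an arc in this polygon, continuously in $t$. These arcs form a properly embedded disc $D'\subset Z'$ with boundary $\ell$, one vertex and no tangencies.

Properly embedded discs in a ball with the same boundary are isotopic rel boundary. We may therefore choose the identification of $Z'$ with $Z$ to carry $D'$ to $F\cap Z$. In the new open book, $F$ then has two fewer vertices and no circles.

For $t\in J_0$, the part of the page outside $Z$ has two components, $P$ and $Q\natural R$. Both the old page and the new page are boundary connected sums of these two surfaces. Every new b-arc agrees outside $Z$ with an old one, and is isotopic to an arc in one summand. An arc in a summand separates the sum exactly when it separates that summand. So the new b-arcs separate.

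The same argument applies during $J_1$, with summands $P\natural Q$ and $R$. At the remaining times $F$ now has no saddles, so its arcs separate there as well. ∎

*Proof of Theorem A.* If $F$ has c-circles, replace it using Lemma 3. This does not increase $k$. Now $F$ has no centres, and $\chi(F)=2$ shows that it has $2k-2$ saddles. If $k=1$, then $F$ is standard.

Suppose that $k\ge2$. Since $F$ is connected, each vertex is involved in a saddle. A saddle changes the other endpoint of the arc at that vertex, so each vertex is involved in at least two saddles. The sum of all valences is at most
$$4(2k-2)+2\cdot2<4\cdot 2k .$$
Hence some vertex $v$ has valence two or three.

If the valence is three, two of the three events have the same colour. They are cyclically consecutive, and at least one is a saddle. Lemma 4 then lowers the valence to two. A vertex of valence two has two saddles, so Lemma 5 lowers $k$ by one. After at most $k-1$ exchange moves, the sphere is standard.

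One degenerate case remains: the original sphere was decomposing, and Lemma 3 produced a splitting sphere. Then we have reached a split closed braid $L'\sqcup L''$. A split union of two unknots has no decomposing sphere, so we may assume that $L'$ is not an unknot. During a short time interval, move the b-arc of the standard sphere across a strand of $L'$ and back. The sphere remains standard. It now decomposes $L$ into $L'$ and the union of $L''$ with an unknot. This proves part 1.

For part 2, suppose that some move is not ordinary, and consider the first such move. By Lemma 1, the open book just before it is still $(S,\phi)$, and $v$ lies on a component $C$ that met the original sphere.

Let $a$ and $b$ be the arcs of the exchange disc during $J_0$ and $J_1$. They are essential, because neither $P$ nor $R$ is a disc. Cut $M$ along a page in $J_0$. The two tripods show that each of $a$ and $\phi^{\pm1}(a)$ can be made to meet $b$ only at $v$, where the sign depends on conventions. After renaming $a$ if necessary, this says that $\phi$ is exchangeable at $C$. ∎

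## 5. When the open book stays fixed

**Proposition 6.** *Each of the following conditions implies that $\phi$ is not exchangeable at $C$.*

1. *$|c(\phi,C)|>1$.*
2. *$S$ is a disc, an annulus or a one-holed torus.*
3. *$\phi$ moves every essential arc a distance at least 3 in the arc graph of $S$.*
4. *$S$ is planar, and all pairwise linking numbers are nonzero in the pure braid obtained from $\phi$ by collapsing the boundary components other than $C$ to points.*

*Proof.* Suppose that $a,b$ are as in the definition. The arcs $a$ and $\phi(a)$ have the same endpoints and $b$ separates, so they lie on the same side of $b$.

(1) This is the estimate of [IK2, Lemma 5.1]. Order the essential arcs starting at $v$ so that the Dehn twist $T$ about $C$ is increasing. Disjointness puts $a$ and $\phi(a)$ both between $T^{-1}(b)$ and $b$, or both between $b$ and $T(b)$. Thus $T^{-1}(a)\le\phi(a)\le T(a)$. Since $c(\phi,C)$ is the translation number of this action [IK2, §4], we get $|c(\phi,C)|\le1$.

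(2) These surfaces contain no essential separating arc.

(3) The arcs $a,b,\phi(a)$ give a path of length at most 2.

(4) Choose a hole in the part cut off by $a$ away from $b$, and a hole in the part cut off by $b$ away from $a$. Cap off all other holes. Then $a$ and $\phi(a)$ lie in the same annulus cut off by $b$, have the same endpoints, and cut off the same hole. So they are isotopic rel endpoints. Hence the corresponding two-strand braid is trivial, and its linking number is zero. ∎

By [MM], condition 3 holds for every sufficiently high power of a pseudo-Anosov map. It is unaffected by composing with boundary twists, which change $c(\phi,C)$ by arbitrary integers. So Theorem A(2) applies to many open books excluded by the Ito–Kawamuro theorem.

**Example 7.** This example, similar to [IK3, Example 7.4], shows that the monodromy must sometimes change.

Let $S$ be a disc with four holes, numbered cyclically. Let $\alpha$ enclose holes 1 and 3, and let $\beta$ enclose holes 2 and 4, with $\alpha$ and $\beta$ meeting in four points. These curves fill $S$. Put $\phi=T_\alpha^2T_\beta^2$. In Thurston's construction [T] this class has trace $2-64$, so it is pseudo-Anosov and fixes no essential arc. Every standard sphere therefore bounds a ball.

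Define a sphere $F$ with four vertices on the outer boundary. During the first half-period, while $T_\alpha^2$ is performed, its leaves cut off holes 2 and 4. During the second half-period, while $T_\beta^2$ is performed, they cut off holes 1 and 3. Two saddles connect these states. This sphere satisfies (Sep), and separates holes 1, 3 from holes 2, 4.

Let $L$ consist of two one-strand braids, one winding once around hole 1 and the other once around hole 2. Then $F$ splits $L$. Both components are nonzero in
$$H_1(M)=\langle e_1,\dots,e_4\mid 2(e_1+e_3),\,2(e_2+e_4)\rangle,$$
so neither lies in a ball. Hence no split closed braid in $(S,\phi)$ represents $L$.

## 6. The separating hypothesis cannot be removed

Put $\delta(K)=b(K)-b_\phi(K)$. A link in $M$ is *local* if it lies in a ball. Its type as a link in $S^3$ does not depend on the ball, by uniqueness of the prime decomposition of its exterior.

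### Proof of Theorem B(1)

A nontrivial mapping class sends some arc strictly to the left or strictly to the right. Reversing the orientations of $M$ and of the pages interchanges left and right, and does not affect braid indices. So we may assume that $\phi$ is not right-veering.

The supported contact structure is then overtwisted [HKM, Theorem 1.1]. By [IK1, Proposition 4.2 and Corollary 4.6], $M$ contains a *transverse overtwisted disc* $\Delta$. We need only one property of this embedded oriented disc. Its positive vertices, its positive saddles and the stable separatrices of those saddles form an embedded circle $\gamma$ in its interior.

Let $m$ be the number of vertices on $\gamma$, which is also the number of saddles on it. Positive vertices are sources of the oriented foliation. So $\gamma$ has a thin annular neighbourhood $A\subset\Delta$ along whose boundary the leaves point outward. Each regular leaf of $A$ runs from a vertex to $\partial A$. Thus $\partial A$ is a closed braid with $m$ strands.

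The annulus $A$ consists of $m$ meridian discs of the binding and $m$ half-twisted bands. Use coordinates $(x,y,\theta)$ in which the core of a band is the $x$-axis and $(x,y)$ orients the page. The band has the form
$$\{(x,\;u\cos \omega(x),\;u\sin \omega(x)):|u|\le\eta\},$$
where $\omega$ runs monotonically between $-\pi/2$ and $\pi/2$.

All these bands have the same handedness. Indeed, near a saddle the surface is modelled on $\theta=\pm xy$. Once the saddle is positive, the sign in this formula is fixed by the requirement that the $x$-axis be the stable direction.

Reflect each band by $y\mapsto-y$. This leaves its ends and the values of $\theta$ unchanged. We get an annulus $A'$, again with core $\gamma$, whose boundary is again a closed $m$-strand braid. Each reflection changes the framing by one full twist, always in the same direction.

Since $A$ lies in a disc, it is unknotted and untwisted. Therefore $\partial A'$ is a local link of type $H$, the oriented boundary of an unknotted annulus with $\pm m$ full twists. This is the $(2,\pm 2m)$ torus link with antiparallel orientation, which is prime and non-split.

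Take $rs$ close parallel copies of $\Delta$. The circle $\gamma$ persists in each, because it consists of nondegenerate singular points and separatrices coming from sources. We obtain $rs$ copies of $H$ in disjoint thin balls, all contained in one ball. Together they form a closed braid with $rsm$ strands.

Divide these copies into $r$ consecutive groups of $s$. Within each group, clasp each copy to the next by inserting a full twist between two adjacent strands near the binding. Each clasp forms a connected sum with a Hopf link and adds no strand. Each group becomes a non-split link $G_s$, which is a connected sum of $s$ copies of $H$ and $s-1$ Hopf links. Writing $G_s^{\sqcup r}$ for the split union of $r$ copies, we have
$$b_\phi(G_s^{\sqcup r})\le rsm .$$

Now use the HOMFLY polynomial, normalised by $v^{-1}P_+-vP_-=zP_0$ and $P_{\rm unknot}=1$. Up to mirror image, the skein relation gives
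$$P_H=v^{2m}\,\frac{v^{-1}-v}{z}+z\,(v+v^3+\dots+v^{2m-1}),$$
which has $v$-span $2m$. Spans add under connected sum. Each Hopf summand and each split union contributes a further 2. So $G_s^{\sqcup r}$ has span $2rs(m+1)-2$.

The Morton–Franks–Williams inequality [Mo, FW] states that $b\ge\frac12\operatorname{span}_vP+1$. Hence $b(G_s^{\sqcup r})\ge rs(m+1)$, and
$$\delta(G_s^{\sqcup r})\ge rs. \tag{1}$$
This proves part 1. ∎

### Proof of Theorem B(2)

We consider two families of local links $K$. In the split case, $K=G_s^{\sqcup r}$. In the composite case, $K$ is any connected sum of copies of $H$ and Hopf links.

Suppose that a split or composite closed braid $L$ with $n$ strands represents $K$, and let $F$ be its standard sphere. The b-arc of $F$ separates the page and is fixed by $\phi$. By hypothesis it cuts off a disc. These discs sweep out a ball $N$, which is foliated as half of the disc open book.

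We first check that $F$ gives a classical decomposition $K=K'\sqcup K''$ or $K=K'\#K''$, where $K''$ is the part in $N$ and the other part is local of type $K'$.

In the split case, each copy of $G_s$ lies on one side of $F$, because its components are connected by nonzero linking numbers. So $K'=G_s^{\sqcup r'}$ with $1\le r'<r$.

In the composite case, $L$ is non-split for the same reason. Write $(M,L)=(M,L')\#(S^3,K'')$. Both summands are non-split. Split off a closed summand of $M$ away from $L'$, leaving a pair $(Y,L')$ with irreducible exterior. The exterior of $L'\#K''$ in $Y$ consists of two irreducible manifolds glued along a meridional annulus. This annulus is incompressible, since the components of $L$ are null-homologous. So that exterior is irreducible.

Uniqueness of prime decompositions of 3-manifolds, relative to the boundary, now gives $(Y,L'\#K'')\cong(S^3,K)$. Thus $L'$ is local, of some type $K'$. By unique factorisation of non-split links [Ha], $K'$ belongs to the same family and has fewer prime factors than $K$.

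Put $e=0$ in the split case and $e=1$ in the composite case. In the composite case, close the two tangles by arcs in $F$ that are positively transverse to the pages and together make one full turn. In both cases we obtain closed braids for $K'$ in $(S,\phi)$ and for $K''$ in the disc open book, with $n+e$ strands in total. Therefore
$$n+e\ge b_\phi(K')+b(K'').$$
On the other hand, juxtaposing classical braids gives $b(K)+e\le b(K')+b(K'')$. Subtracting, we get
$$n-b_\phi(K)\ \ge\ \delta(K)-\delta(K'). \tag{2}$$

*Split links.* Fix $s$. Suppose that for every $r\ge2$, the link $K=G_s^{\sqcup r}$ has a split closed braid representative with fewer than $b_\phi(K)+s$ strands. Then (2) and induction give
$$\delta(G_s^{\sqcup r})\le\delta(G_s)+(r-1)(s-1).$$
This contradicts (1) for large $r$.

*Composite links.* Let $d$ be the largest value of $\delta$ on $H$ and the two Hopf links. By (1), some connected sum $K$ of these links has $\delta(K)>d$. Choose one with the fewest prime factors. It is composite and non-split. For any composite closed braid representing it, we have $\delta(K')\le d$. So (2) gives $n>b_\phi(K)$. ∎

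### Proof of Corollary C

The conjecture in [DG, §3] concerns a booklink representing a split link in any open book. It asserts that booklink isotopies and exchange moves make some splitting sphere meet each binding component in two points. Closed braids are booklinks, and these moves take closed braids to closed braids with the same number of strands.

Take an open book with connected binding that satisfies the hypothesis of Theorem B(2). The trefoil open book is one, since a one-holed torus has no essential separating arc.

Suppose that a splitting sphere $F$ for a closed braid has exactly two vertices. They are joined by b-arcs, so each c-circle bounds a disc in $F\setminus B$. Pages are $\pi_1$-injective in $M\setminus B$, so each c-circle also bounds a disc in its page. As $F$ separates $M$, the single b-arc in each regular page must then separate that page. By Lemma 3, the braid is a split closed braid.

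The conjecture would therefore give every split link a split closed braid representative with the minimal number of strands. This contradicts Theorem B(2). ∎
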